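\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\card}[1]{\left| #1 \right|}
\newcommand\FF{\mathbb{F}}
\newcommand\NC{\mathsf{NC}}
\DeclareMathOperator\Core{Core}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Out{Out}
\DeclareMathOperator\Tr{Tr}

\begin{document}

\title{Socles, Radicals and Frattini Subgroups in Parallel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A problem is in $\NC$ if it can be solved deterministically in
polylogarithmic time by polynomially many processors. We show that the socle,
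the solvable radical, the Fitting subgroup and the Frattini subgroup of a
permutation group can be found in $\NC$, and that the same holds for every
quotient of a permutation group. The main step is a parallel algorithm for the
core of an arbitrary subgroup. Along the way we find, in $\NC$, coset
representatives for any subgroup of polynomial index, which settles a problem
of Babai, Luks and Seress.
\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work of Sims that a subgroup $G$ of the symmetric
group $S_n$, given by generators, can be studied effectively without listing
its elements. The standard methods descend a chain of subgroups one step at a
time, and such a chain can have about $n$ steps. One would like to know how
much of the structure of $G$ can instead be found in the class $\NC$, that is,
by uniform circuits of polynomial size and polylogarithmic depth.

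The basic results are due to Babai, Luks and Seress \cite{BLS}, who placed
order, membership, pointwise stabilizers and composition series in $\NC$.
Sylow subgroups were added by Kantor, Luks and Mark \cite{KLM}. Much more is
known in polynomial time. There Kantor and Luks \cite{KL} compute cores, the
solvable radical, the Fitting subgroup and the socle, and they do so in any
quotient $G/K$, although such a quotient need not have a faithful action of
small degree. They left the Frattini subgroup open. For solvable groups,
Dietrich and Wilson \cite[\S6.1]{DW} obtain it in polynomial time from an
algorithm of Eick \cite{Eick}.

Recently Levet, Srivastava and Thakkar \cite{LST} computed in $\NC$ the socle
of a permutation group that has no non-trivial abelian normal subgroup. They
record as open problems whether the socle and the solvable radical of a general
permutation group can be found in $\NC$. We answer both questions, for
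quotients as well:

\begin{thm}\label{thm:main}
Given generators for groups $K\unlhd G\le S_n$, the following can be found in
$\NC$:
\begin{enumerate}
\item the solvable radical $R/K$ of $G/K$, and a faithful permutation
representation of $G/R$ of degree $n^{O(1)}$;
\item the Fitting subgroup of $G/K$;
\item the socle of $G/K$;
\item the Frattini subgroup of $G/K$.
\end{enumerate}
\end{thm}

In particular, the Frattini subgroup can always be found in polynomial time.
Behind parts (2)--(4) is Theorem \ref{thm:core}, which says that the core of any
subgroup of $G$ can be found in $\NC$. The algorithm of \cite{KL} for cores
repeatedly intersects a $p$-group with an arbitrary group, and no $\NC$
algorithm is known for such intersections (see the discussion of quotients in
\cite[\S1]{LST}). Our main observation is that they are not needed. Given a
short normal series with semisimple factors, the core can be followed down the
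series using only linear algebra and the centralizers of those factors.

We also need a tool of independent interest. Babai, Luks and Seress found coset
representatives for a subgroup of polynomial index by a randomized parallel
algorithm, and whether this can be done deterministically has remained open
(see \cite{BLS} and \cite[\S1]{LST}). Theorem \ref{thm:transversal} shows that
it can. Together with Theorem \ref{thm:main} it answers a further question of
\cite{LST}, on minimal faithful permutation representations (Corollary
\ref{cor:degree}). Like the results of \cite{BLS,KLM}, ours depend on the
classification of finite simple groups.

Section 2 fixes notation and lists the algorithms we quote. Transversals and
cores are treated in Section 3. In Section 4 we deduce Theorem \ref{thm:main}.

\section{Definitions}

All groups are finite and act on the right. The \emph{core} $\Core_G(H)$ of
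$H\le G$ is the largest normal subgroup of $G$ inside $H$. The \emph{socle} of
$G$ is generated by its minimal normal subgroups, and the \emph{Frattini
subgroup} $\Phi(G)$ is the intersection of its maximal subgroups. The
\emph{solvable radical}, the \emph{Fitting subgroup} and $O_p(G)$ are the
largest normal subgroups which are solvable, nilpotent and a $p$-group
respectively. If $G$ normalizes both $N$ and $M\unlhd N$, we write
$$C_G(N/M)=\{g\in G\mid [g,x]\in M\text{ for all }x\in N\}.$$

Subgroups of $S_n$ are given by generators, and a subgroup of $G/K$ by
generators of its preimage. \emph{From now on, ``find'' and ``compute'' mean
``in $\NC$''.} We take the following as known for $G\le S_n$. Items (A)--(E)
are from \cite{BLS}, and (F) is from \cite{KLM}.

\begin{enumerate}
\item[(A)] We can compute $\card{G}$ and test membership in $G$.
\item[(B)] We can find the pointwise stabilizer of a set. Hence we can find the
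kernel of an action of $G$ on polynomially many points.
\item[(C)] We can find normal closures (hence commutator subgroups), and
$G\cap H$ whenever $G$ normalizes $H\le S_n$.
\item[(D)] We can find a composition series of $G$.
\item[(E)] We can find a series of $O(\log^2 n)$ normal subgroups of $G$, from
$G$ to $1$, whose factors are direct products of simple groups.
\item[(F)] We can find a Sylow $p$-subgroup of $G$ for each prime $p$.
\end{enumerate}

Using (C) along a binary tree, we can intersect polynomially many normal
subgroups.

Let $G_{(i)}$ be the pointwise stabilizer of $\{1,\dots,i\}$. Paths in the graph
of the action of the generators of $G_{(i-1)}$ on $\{1,\dots,n\}$ give a
transversal for $G_{(i)}$ in $G_{(i-1)}$. The union of these transversals has
at most $n^2$ elements, and each element of $G$ is a product of at most $n$ of
them. We call it a \emph{standard generating set}, and we pass to one each time
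a subgroup is computed. The size of our data therefore does not grow, and a
polylogarithmic number of successive calls to $\NC$ procedures is again in
$\NC$.

\begin{defn}
A \emph{layer} of $G$ is a quotient $N/M$, with $M\le N$ both normal in $G$,
which is either abelian of squarefree exponent or a direct product of
non-abelian simple groups. A \emph{layer series} from $B$ to $K$ is a chain
$B=N_0\ge\dots\ge N_r=K$ with $r=O(\log^2n)$ whose factors are layers of $G$.
\end{defn}

We can find a layer series between any two normal subgroups $B\ge K$ of $G$.
First insert $N'M$ between consecutive terms $N\ge M$ of the series in (E).
Then replace each term $N$ by $(N\cap B)K$.

An abelian layer is the product of its $p$-parts, where $p\le n$, and we handle
these in parallel. Suppose $V=N/M$ is an elementary abelian $p$-group. We
choose a basis greedily: among the generators $x_1,x_2,\dots$ of $N$, keep
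those with $x_i\notin\langle M,x_1,\dots,x_{i-1}\rangle$. The coordinate of
$x\in N$ at a basis element $x_i$ is the unique $a\in\FF_p$ such that
$xx_i^{-a}$ lies in the group generated by $M$ and the other basis elements.
These membership tests are independent of one another. So we can compute the
matrix by which any given element of $G$ acts on the module $V$.

Linear algebra over $\FF_p$ is in $\NC$ \cite{BGH,Mul}. As in \cite{LM}, we find
the algebra $E\subset\End(V)$ spanned by $G$ by repeated squaring: start with
the span of $1$ and the generators, and $O(\log\dim V)$ times replace a
subspace by the span of the products of two of its elements. The largest
submodule inside a subspace $W$ is then $\{v\mid vE\subset W\}$.

\begin{lem}\label{lem:pc}
Let $K\unlhd Q\le S_n$ with $Q/K$ a $p$-group. We can find $b_1,\dots,b_m\in Q$
such that the groups $Q_j=\langle K,b_j,\dots,b_m\rangle$ satisfy $Q_1=Q$,
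$Q_{m+1}=K$, $[Q_j:Q_{j+1}]=p$ and $[Q_j,Q]\le Q_{j+1}$. For $x\in Q$ we can
compute the exponents $0\le a_j<p$ with
$x\in b_1^{a_1}\cdots b_m^{a_m}K$.
\end{lem}
\begin{proof}
Suppose a $p$-group acts on an $\FF_p$-space $V$, and let $I\subset E$ be the
ideal generated by the elements $s-1$, for $s$ a generator. It is nilpotent,
and we compute its powers by repeated squaring. In a basis adapted to
$V\supset VI\supset VI^2\supset\cdots$ the group is upper unitriangular.

Choose such a basis in each factor of a layer series from $Q$ to $K$, lift the
bases, and list them from the top down. To find the exponents of $x$, compute
its coordinates in the top layer, divide on the left by the corresponding word,
and go on to the next layer.
\end{proof}

\section{Determining cores}

We first treat subgroups of polynomial index. This gives the centralizer of a
non-abelian layer, and Clifford theory gives the centralizer of an abelian one.
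Cores are then reduced to these two computations.

\subsection{Subgroups of small index}

Let $S=(s_1,\dots,s_k)$ be a list of elements of $G$. We write $\lambda(S)$ for
the operator norm of $A_S=\frac1k\sum_i s_i$, acting by right translation on
the space $\ell^2_0(G)$ of real functions on $G$ with sum zero. The next proof
uses the derandomized squaring of Rozenman and Vadhan \cite{RV}. Arvind,
Mukhopadhyay, Nimbhorkar and Vasudev \cite{AMNV} used that operation to
construct expanding generating sets of permutation groups in polynomial time.
What matters here is its depth.

\begin{lem}\label{lem:expand}
Given $G\le S_n$, we can find a list $S$ of $n^{O(1)}$ elements of $G$ with
$\lambda(S)\le\frac12$.
\end{lem}
\begin{proof}
Begin with a standard generating set, padded with copies of $1$ to length
$k=(n+1)^2$. Let $f\in\ell^2_0(G)$ be a unit vector. The average of
$\|f-fg\|^2$ over $g\in G$ is $2$, and each $g$ is a product of at most $n$
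members of $S$. Hence $\|f-fs\|\ge\sqrt2/n$ for some $s\in S$, and then
$\|f+fs\|\le 2-1/(2n^2)$. The gap $\gamma=1-\lambda(S)$ is therefore at least
$1/(2n^2k)$.

Now let $S$ be any list whose length $k$ is a square. The
Margulis--Gabber--Galil graph is an explicit $8$-regular graph on $k$ vertices
whose non-trivial eigenvalues have absolute value at most $5\sqrt2$
\cite[Thm.\ 8.2]{HLW}. The normalized adjacency matrix $B$ of its twentieth
power has non-trivial eigenvalues of absolute value less than $\frac1{10}$.
So $B=\frac9{10}J+\frac1{10}C$, where all entries of $J$ are $1/k$ and
$\|C\|\le1$. Let $S^*$ list the products $s_is_j$, one for each walk of length
$20$ from a vertex $i$ to a vertex $j$. Its length $8^{20}k$ is again a square,
and
$$A_{S^*}=\frac1k\sum_{i,j}B_{ij}s_is_j
 =\frac9{10}A_S^2+\frac1{10k}\sum_{i,j}C_{ij}s_is_j .$$
For unit vectors $f,f'$ we have
$\bigl|\sum_{i,j}C_{ij}\langle fs_i,f's_j^{-1}\rangle\bigr|\le k$. Hence
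$\lambda(S^*)\le\frac9{10}\lambda(S)^2+\frac1{10}$, and the new gap is at least
$$\tfrac9{10}\gamma(2-\gamma)\ge\min\left\{\tfrac43\gamma,\tfrac12\right\}.$$
After $O(\log n)$ steps the gap is at least $\frac12$, and the length is still
polynomial.
\end{proof}

\begin{thm}\label{thm:transversal}
Let $H\le G\le S_n$ with $[G:H]\le m=n^{O(1)}$, where $H$ is given by generators
or merely by an $\NC$ membership test. Then we can find a right transversal for
$H$ in $G$, the action of $G$ on the cosets, and generators for $H$.
\end{thm}
\begin{proof}
Take $S$ from Lemma \ref{lem:expand} and put $t=\lfloor\log_2m\rfloor+1$. Let
$f$ and $f'$ be the characteristic functions of $H$ and of a coset $Hg$, scaled
to norm one. Separating their constant parts, we get
$$\langle fA_S^t,f'\rangle\ge\frac1{[G:H]}-2^{-t}>0 .$$
So every coset contains a product of $t$ members of $S$.

Start with $T=\{1\}$ and repeat the following $t$ times: list $T\cup TS$, and
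delete each entry lying in the same coset as an earlier entry. The result is a
transversal, and no list is longer than $m(\card{S}+1)$. Further membership
tests give the action of the generators on the cosets, and Schreier's lemma
gives generators for $H$.
\end{proof}

\subsection{Centralizers of layers}

\begin{prop}\label{prop:nonab}
Let $N/M=T_1\times\dots\times T_k$ be a layer of $G$ with the $T_i$ non-abelian
simple. We can find the $T_i$, and an action of $G$ on $n^{O(1)}$ points whose
kernel is $C_G(N/M)$.
\end{prop}
\begin{proof}
Multiply the terms of a composition series of $N$ by $M$ and delete
repetitions. Subnormal subgroups of $N/M$ are products of some of the $T_i$, so
each step $Y>Z$ of this chain removes one factor $T_i$, and each factor is
removed once. We treat all steps in parallel.

Let $a$ be least with $W=Y_{(a)}Z\ne Y$. Then
$[Y:W]\le[Y_{(a-1)}:Y_{(a)}]\le n$. If $W=Z$, replace $W$ by
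$\langle Z,y\rangle$ for a generator $y\notin Z$ of $Y$. Now
$W/M=Z/M\times W_i$ with $1<W_i<T_i$ and $[T_i:W_i]\le n$. Let $U_i$ be the
normalizer of $W$ in $N$. Then
$$U_i/M=N_{T_i}(W_i)\times\prod_{l\ne i}T_l,
 \qquad 1<N_{T_i}(W_i)<T_i .$$
Since $[N:U_i]\le n$, Theorem \ref{thm:transversal} gives generators for $U_i$
and its class $\Omega_i$ of $N$-conjugates. The factor $T_i$ acts faithfully on
$\Omega_i$ and the other factors act trivially. So the preimage of $T_i$ is the
kernel of $N$ on $\bigcup_{l\ne i}\Omega_l$.

A $G$-conjugate of $U_i$ is determined by a factor $T_l$ and by the image of
$N_{T_i}(W_i)$ under an isomorphism $T_i\to T_l$. There are thus at most
$kn\card{\Out T_i}$ conjugates. This is polynomial in $n$, because
$k\le\log_2 n!$ and $\card{\Out T}=O(\log\card{T})$ for non-abelian simple
groups $T$ (see the tables in \cite[\S5.1]{KlL}). Applying Theorem
\ref{thm:transversal} to the groups $N_G(U_i)$, we find the action of $G$ on the
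set $\Omega$ of all these conjugates.

The group $C_G(N/M)$ acts trivially on $\Omega$. Conversely, suppose $g$ acts
trivially. Then $g$ normalizes $T_i$, the only factor not contained in $U_i/M$.
For $t\in T_i$ the element $t^{-1}t^g$ of $T_i$ acts trivially on $\Omega_i$, so
it is $1$. Hence $g\in C_G(N/M)$.
\end{proof}

For an abelian layer we look for the kernel of a linear representation
directly. The use of Clifford theory below should be compared with Luks's
sequential algorithms for solvable matrix groups \cite{Luks}.

\begin{prop}\label{prop:linear}
Let $G\le S_n$, let $p$ and $d$ be at most $n^{O(1)}$, and let
$\rho\colon G\to\GL(V)$, $V=\FF_p^d$, be a representation whose value at any
given element can be computed. Then we can find $\ker\rho$.
\end{prop}
\begin{proof}
A normal subgroup is generated by its intersections with one Sylow subgroup for
each prime. By (F) we may therefore replace $G$ by a $q$-group $P$.

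\emph{Case 1: $q=p$.} As in the proof of Lemma \ref{lem:pc}, choose a basis in
which $\rho(P)$ is upper unitriangular. Let $P^{(t)}$ be the subgroup of those
$g$ with $\rho(g)_{ij}=0$ for $0<j-i<2^t$, so that $P^{(0)}=P$. On $P^{(t)}$
each entry with $2^t\le j-i<2^{t+1}$ is a homomorphism to the additive group of
$\FF_p$, and so defines an action on $p$ points. The common kernel of these
actions is $P^{(t+1)}$, and we find it by (B). After $\lceil\log_2d\rceil$ steps
we reach $\ker\rho$.

\emph{Case 2: $q\ne p$ and $\rho(P)$ is abelian.} Let $s_1,s_2,\dots$ be the
generators of $P$. Every element of $P$ has order at most $n$, being a
permutation of prime power order. For each $x=s_is_j^{-a}$ with $0\le a<n$, let
$\epsilon_x$ be the average of $\rho$ over $\langle x\rangle$. This is a
projection onto the fixed space of $x$, and these projections commute with each
other and with $\rho(P)$. Multiply together the decompositions
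$1=\epsilon_x+(1-\epsilon_x)$ along a binary tree, discarding zero products. At
each node we have at most $d$ orthogonal idempotents. In the end $V$ is a direct
sum of submodules $W$, on each of which every $x$ either acts trivially or fixes
no non-zero vector.

Let $U$ be an irreducible submodule of such a $W$. The image of $P$ on $U$ is a
cyclic $q$-group, so it is generated by the image of some $s_j$. For each $i$,
some $s_is_j^{-a}$ is then trivial on $U$, and hence on $W$. So the image of $P$
on $W$ is cyclic of order at most $n$, and is generated by one of the $s_j$. We
list these images and let $P$ act on them by multiplication. Now (B) gives
$\ker\rho$.

\emph{Case 3: $q\ne p$.} Take $b_j$ and $P_j=\langle b_j,\dots,b_m\rangle$ from
Lemma \ref{lem:pc}. Let $W_j$ be the submodule of vectors fixed by
$[P_{j+1},P]$, so that $P_{j+1}$ commutes with $P$ on $W_j$. Since
$[b_j,g]\in P_{j+1}$ and $[b_j,gh]=[b_j,h][b_j,g]^h$, the map
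$$\varphi_j(g)=\rho([b_j,g])|_{W_j}$$
is a representation of $P$ with abelian image. By Case 2 we can find the kernel
$P^*$ of $\bigoplus_j\varphi_j$. It is normal in $P$ and contains $\ker\rho$.

Let $U$ be an irreducible summand of $V\otimes\overline{\FF}_p$ with
$\dim U>1$, and let $j$ be largest such that $P_j$ does not act on $U$ by
scalars. Then $P_{j+1}$ acts by scalars, so
$U\subset W_j\otimes\overline{\FF}_p$. On $U$ the element $b_j$ is not scalar
and commutes with $P^*$. By Schur's lemma $U$ is reducible for $P^*$, and by
Clifford's theorem its $P^*$-constituents have dimension at most
$\frac12\dim U$.

Replace $P$ by $P^*$ and repeat. After $\lceil\log_2d\rceil$ rounds all
constituents are one-dimensional. The image is then abelian by Maschke's
theorem, and Case 2 applies.
\end{proof}

\begin{cor}\label{cor:layer}
For any layer $N/M$ of $G$ we can find $C_G(N/M)$. We can also find
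$\Core_G(H)$ whenever $M\le H\le N$.
\end{cor}
\begin{proof}
For an abelian layer, the centralizer is the intersection of the kernels on the
$p$-parts, and the core comes from the largest submodule inside each $p$-part
of $H/M$. For a non-abelian layer, the centralizer is given by Proposition
\ref{prop:nonab}. Modulo $M$, the core is the product of those normal closures
of simple factors which lie in $H/M$.
\end{proof}

\subsection{Construction}

The following lemma carries the core across one layer.

\begin{lem}[``descent lemma'']\label{lem:descent}
Let $N/M$ be a layer of $G$, let $M\le H\le G$, and suppose that $D=HN$ is
normal in $G$.
\begin{enumerate}
\item We can find $L\unlhd D$ with $\Core_G(L)=\Core_G(H)$.
\item If $N$ normalizes $H$, we can find $\Core_G(H)$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $R=\Core_G(H)$. Using (C) and Corollary \ref{cor:layer}, compute in turn
$$M_1=\Core_G(H\cap N),\qquad C=D\cap C_G(N/M_1),\qquad L=H\cap C .$$
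Here $M_1=R\cap N$, the quotient $N/M_1$ is again a layer, and $C\unlhd G$.

Since $[R,N]\le R\cap N=M_1$, we have $R\le L\le H$, and so $\Core_G(L)=R$. The
group $H$ normalizes $L$. So does $N$, because $[L,N]\le M_1\le L$. Thus
$L\unlhd D$, which proves (1).

For (2), suppose first that $N/M$ is abelian, of exponent $e$. Then
$N\le C\le HN$, so $C=LN$, and $C/L\cong N/(N\cap L)$ is abelian of exponent
dividing $e$. Hence $C'C^e\le L\le C$. As $C/C'C^e$ is a layer of $G$,
Corollary \ref{cor:layer} gives the core of $L$.

Suppose next that $N/M$ is a product of non-abelian simple groups. As $N$
normalizes $H$, we have $H\cap N\unlhd N$ and $[H,N]\le H\cap N$. The group
$N/(H\cap N)$ has trivial center, and it is centralized by both $H$ and $C$.
Write $c\in C$ as $hx$ with $h\in H$ and $x\in N$. Then $x$ also centralizes
$N/(H\cap N)$, so $x\in H\cap N$ and $c\in H$. Thus $R\le C\le H$, and $R=C$
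because $C$ is normal in $G$.
\end{proof}

Now let $H\le B\unlhd G$, and take a layer series $B=N_0\ge\dots\ge N_r=1$. Put
$$D_i=\Core_G(HN_i),\qquad H_i=HN_{i+1}\cap D_i .$$
Then $D_0=B$ and $D_r=\Core_G(H)$. Once $D_i$ is known, (C) gives $H_i$. Since
$N_i\le D_i\le HN_i$ and $D_{i+1}\le D_i$, we have
\begin{equation}\label{eq:step}
N_{i+1}\le H_i,\qquad H_iN_i=D_i,\qquad \Core_G(H_i)=D_{i+1},
\end{equation}
the middle equality by Dedekind's law. So Lemma \ref{lem:descent} applies to
$H_i$ and the layer $N_i/N_{i+1}$. We will run through this sequence twice, one
run nested in the other.

\subsection{The main theorem}

\begin{thm}\label{thm:core}
Let $G\le S_n$.
\begin{enumerate}
\item For any $H\le G$, the group $\Core_G(H)$ can be found in $\NC$.
\item For any $M\unlhd N\le S_n$, both normalized by $G$, the group $C_G(N/M)$
can be found in $\NC$.
\end{enumerate}
\end{thm}
\begin{proof}
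Suppose first that we are given $B$ with $H\unlhd B\unlhd G$. Each $H_i$ is then
normal in $B$, and so is normalized by $N_i$. By \eqref{eq:step} and Lemma
\ref{lem:descent}(2) we can find $D_{i+1}$ from $D_i$. After $r=O(\log^2n)$
steps we have the core.

For general $H$ take $B=G$. Given $D_i$, Lemma \ref{lem:descent}(1) produces a
group $L$ with $L\unlhd D_i\unlhd G$ and $\Core_G(L)=D_{i+1}$. The previous
paragraph applies to $L$. In all, the lemma is used $O(\log^4n)$ times, and (1)
follows.

We deduce (2) by the reduction of centralizers to cores used in \cite{KL}.
Inside $S_n\times S_n\le S_{2n}$ let $\Delta=\{(g,g)\mid g\in G\}$,
$X=\Delta(1\times N)$ and $Y=\Delta(1\times M)$. As $X=Y(1\times N)$, an element
$(g,gm)$ of $Y$ lies in $\Core_X(Y)$ exactly when $(g,(gm)^x)\in Y$ for all
$x\in N$. This says that $[g,x]\in M$ for all $x\in N$. So $C_G(N/M)$ is the
first projection of $\Core_X(Y)$.
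\end{proof}

\section{Applications}

Throughout this section $K\unlhd G\le S_n$, and we fix a layer series from $G$
to $K$.

\subsection{Radicals and the socle}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
Take the disjoint union of the actions given by Proposition \ref{prop:nonab} for
the non-abelian layers of the series. Its degree is polynomial, and its kernel
$C\ge K$ is the intersection of the centralizers of these layers. A solvable
normal subgroup of $G/M$ meets a non-abelian layer $N/M$ trivially, and so
centralizes it. Hence $R\le C$. Conversely $(C\cap N)M/M$ is abelian for every
layer $N/M$ of the series, so $C/K$ is solvable. Thus $C=R$, proving (1).

If $P$ is a Sylow $p$-subgroup of $G$, then $O_p(G/K)=\Core_G(PK)/K$. We find
these groups by (F) and Theorem \ref{thm:core}. Their product is the Fitting
subgroup.
\end{proof}

For the remaining parts we need the Jacobson radical of a matrix algebra.
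R\'onyai's algorithm for it is already parallel.

\begin{lem}\label{lem:jacobson}
Let $V$ be a layer of $G$ of prime exponent $p$. We can find the sum of its
minimal submodules and the intersection of its maximal submodules.
\end{lem}
\begin{proof}
Let $E\subset M_d(\FF_p)$ be the algebra spanned by $G$, and let $J$ be its
radical. The two submodules are $\{v\mid vJ=0\}$ and $VJ$, so it suffices to
find $J$. The following is proved in \cite[\S2]{Ron}. Put $I_{-1}=E$ and
$l=\lfloor\log_pd\rfloor$, and write $\tilde a$ for an integer matrix lifting
$a$. For $0\le i\le l$ the formula
$$\tau_i(a)=p^{-i}\Tr\bigl(\tilde a^{\,p^i}\bigr)\bmod p$$
defines a linear functional on $I_{i-1}$, the set
$I_i=\{a\in I_{i-1}\mid\tau_i(aE)=0\}$ is an ideal of $E$, and $I_l=J$. Each of
these $l+1$ steps needs only integer matrix powers with exponent at most $d$
and the solution of one linear system.
\end{proof}

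\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
We begin with the abelian minimal normal subgroups. Fix $p$, and find the center
$Z/K$ of $O_p(G/K)$ by Theorem \ref{thm:core}(2). The group
$$\{(z,z^pk)\mid z\in Z,\ k\in K\}\le Z\times Z$$
is generated by $K\times K$ and the pairs $(s,s^p)$, for $s$ a generator of $Z$.
Intersect it with the normal subgroup $Z\times K$ and project to the first
factor. This gives $V=\{z\in Z/K\mid z^p=1\}$. A minimal normal $p$-subgroup of
$G/K$ meets the center of $O_p(G/K)$ non-trivially, and so lies in $V$. The
minimal normal $p$-subgroups are therefore the minimal submodules of $V$, and
Lemma \ref{lem:jacobson} gives their product.

For the non-abelian ones, let $N/M$ run over the non-abelian layers of the
series, and let $B/M$ run over the normal closures in $G/M$ of their simple
factors. Compute
$$Q=\bigl(B\cap C_G(M/K)\bigr)'K,$$
and keep $Q$ if $QM=B$ and $Q\cap M=K$. In that case $Q/K$ is $G$-isomorphic to
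$B/M$, so it is a minimal normal subgroup of $G/K$.

Every non-abelian minimal normal subgroup $Q_0/K$ is obtained in this way. Let
$N$ be the last term of the series containing $Q_0$, and let $M$ be the next
term. Then $Q_0\cap M=K$, so $B=Q_0M$ is one of the groups considered, and
$B/K=Q_0/K\times M/K$. The centralizer of $M/K$ in $B/K$ is
$Q_0/K\times Z(M/K)$, whose derived subgroup is $Q_0/K$. The socle is generated
by the groups we have found.
\end{proof}

\subsection{The Frattini subgroup}

The link between $\Phi$ and complements of abelian normal subgroups, and the
reduction of splitting to a Sylow subgroup, are due to Gasch\"utz
\cite{Ga52,Ga53}. Complements are also the basis of the algorithm in
\cite{Eick}. There may be exponentially many minimal normal subgroups, and we
cannot afford to factor them out one after another. The next lemma tests them
all with one linear system. Recall that a \emph{derivation} from a group to a
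module is a map with $\delta(gh)=\delta(g)^h+\delta(h)$.

\begin{lem}\label{lem:frattini}
Let $V$ be an elementary abelian normal $p$-subgroup of a group $\Gamma$, and
suppose $V$ is completely reducible as a $\Gamma$-module. Let $P$ be a Sylow
$p$-subgroup of $\Gamma$. Let $\mathcal{D}$ be the space of those
$\varphi\in\End_\Gamma(V)$ which extend to derivations $P\to V$. Then
$$\Phi(\Gamma)\cap V=\bigcap_{\varphi\in\mathcal{D}}\ker\varphi .$$
\end{lem}
\begin{proof}
By the inflation-restriction sequence, $\varphi\in\End_\Gamma(V)$ extends to a
derivation on $\Gamma$ exactly when its transgression in $H^2(\Gamma/V,V)$
vanishes. It extends to $P$ exactly when the restriction of this class to
$H^2(P/V,V)$ vanishes. That restriction map is injective, because $[\Gamma:P]$
is prime to $p$. So $\mathcal{D}$ consists of the $\varphi$ which extend to
$\Gamma$.

If $X\le\Gamma$ and $XV=\Gamma$, then $Y\mapsto Y\cap V$ is a bijection from the
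subgroups containing $X$ to the submodules containing $X\cap V$. In particular,
$X$ is a maximal subgroup exactly when $X\cap V$ is a maximal submodule.

Suppose $v\in V$ lies outside a maximal subgroup $X$. Then $XV=\Gamma$, and
$$xw\mapsto w+(X\cap V)\qquad(x\in X,\ w\in V)$$
is a derivation from $\Gamma$ to $V/(X\cap V)$. By complete reducibility this
module embeds in $V$. We obtain $\varphi\in\mathcal{D}$ with $\varphi(v)\ne0$.

Conversely, suppose $\varphi(v)\ne0$ for some $\varphi\in\mathcal{D}$. Extend
$\varphi$ to $\Gamma$ and project to a suitable irreducible summand $W$ of $V$.
This gives a derivation $\delta\colon\Gamma\to W$ with $\delta(v)\ne0$, whose
restriction to $V$ is a surjective module homomorphism. The set
$X=\delta^{-1}(0)$ is a subgroup. Since $\delta(gw)=\delta(g)+\delta(w)$ for
$w\in V$, we have $XV=\Gamma$, and $X\cap V$ is a maximal submodule. So $X$ is a
maximal subgroup not containing $v$.
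\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
Let $F/K$ be the Fitting subgroup of $G/K$, and let $e$ be the product of the
primes dividing its order. The standard properties of the Frattini subgroup
give
$$F'F^eK/K=\Phi(F/K)\le\Phi(G/K)\le F/K .$$
Factoring out a normal subgroup contained in $\Phi(G/K)$ does not change the
preimage of the Frattini subgroup in $G$. So we may replace $K$ by $F'F^eK$,
keeping the same $F$. Now $F/K$ is an abelian layer.

As in the proof of Lemma \ref{lem:frattini}, a maximal subgroup of $G/K$ either
contains the $p$-part of $F/K$ or meets it in a maximal submodule. The
intersection of the maximal submodules therefore lies in $\Phi(G/K)$. We find
it by Lemma \ref{lem:jacobson} and factor it out, for all $p$ at once. Put
$\Gamma=G/K$ for the resulting $K$. Each $p$-part $V$ of $F/K$ is now completely
reducible, and $\Phi(\Gamma)$ is the product of the groups
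$\Phi(\Gamma)\cap V$. It remains to compute the space $\mathcal{D}$ of Lemma
\ref{lem:frattini}.

By (F) we find a Sylow $p$-subgroup $P$ of $\Gamma$. Let $b_1,\dots,b_m$ be the
generators of $P$ given by Lemma \ref{lem:pc}. Compute the normal forms of all
$b_i^p$, and of all $b_jb_i$ with $j>i$. The resulting equations form a
polycyclic presentation of $P$, with polynomially many relations of polynomial
length. Take the values $\delta(b_i)\in V$ as unknowns, and for a word in the
$b_i$ set
$$\delta(x_1x_2\cdots x_t)=\sum_{i=1}^t\delta(x_i)^{x_{i+1}\cdots x_t}.$$
The assignment extends to a derivation exactly when
$b_i\mapsto(b_i,\delta(b_i))$ extends to a homomorphism $P\to P\ltimes V$. This
happens exactly when the two sides of each relation receive the same value,
which is a linear condition on the unknowns.

The normal forms of a basis of $V\le P$ express the matrix of $\delta|_V$
linearly in the same unknowns. Add the linear equations saying that this matrix
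commutes with the generators of $\Gamma$. The image of the solution space under
$\delta\mapsto\delta|_V$ is $\mathcal{D}$, and the common kernel of a basis of
$\mathcal{D}$ is $\Phi(\Gamma)\cap V$.
\end{proof}

\subsection{Minimal faithful permutation representations}

A group is \emph{Fitting-free} if it has no non-trivial abelian normal subgroup.
Improving on Das and Thakkar \cite{DT}, it is shown in \cite[Thm.\ 1.1]{LST}
that the least degree of a faithful action of a Fitting-free permutation group
can be computed in $\NC$, and an action of that degree in randomized $\NC$. For
Fitting-free quotients that theorem gives polynomial time, and the authors ask
whether this can be improved to $\NC$.

\begin{cor}\label{cor:degree}
If $G/K$ is Fitting-free, then the least degree of a faithful action of $G/K$,
and an action of that degree, can be found in $\NC$.
\end{cor}
\begin{proof}
The solvable radical of $G/K$ is trivial, so Theorem \ref{thm:main}(1) realizes
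$G/K$ as a permutation group of polynomial degree. We apply
\cite[Thm.\ 1.1(b)]{LST} to this group. As stated in \cite[\S1]{LST}, that
algorithm uses randomness only to find transversals for subgroups of polynomial
index. Theorem \ref{thm:transversal} supplies these.
\end{proof}

\begin{rem}
Whenever we intersected two subgroups, one of them normalized the other. Our
methods do not give an $\NC$ algorithm for intersecting a $p$-group with an
arbitrary permutation group. They show that the problems of Theorems
\ref{thm:main} and \ref{thm:core} can be solved without one.
\end{rem}

\end{document}
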